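\documentclass[12pt]{article}
\usepackage{anysize,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}
\title{Synchronization and separation in the\\ Johnson schemes: the linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aljohani, Bamberg and Cameron asked for which $n>2k$ the group $S_n$, acting
on $k$-sets, is synchronizing or separating. Cherkashin and Shubin recently
proved their conjecture that, for fixed $k$ and large $n$, Steiner systems are
the only obstruction. We treat the other end of the problem, where $n/k$ is
bounded and may tend to $2$.

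We prove that there is a constant $c>0$ such that, if $2k+k^{1-c}\le n\le Ck$
and $k$ is large in terms of $C$, then a clique and a coclique attaining the
clique--coclique bound in a non-trivial graph of the Johnson scheme $J(n,k)$
are a Steiner system and a star. So in this range $S_n$ is non-separating
exactly when some $S(t,k,n)$ exists, and non-synchronizing exactly when a large
set of such systems exists. In particular, $S_n$ on $k$-sets is separating for
all but $O(k/\log k)$ of the integers $n$ between $2k$ and $Ck$.
\end{abstract}

\section{The definitions}

Call a graph \emph{non-trivial} if it has both an edge and a non-edge. A
transitive permutation group is \emph{synchronizing} if it preserves no
non-trivial graph whose clique number and chromatic number agree. It is
\emph{separating} if it preserves no non-trivial graph whose clique number and
coclique number multiply to the number of vertices. The second property implies
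the first. Both come from automata theory; see the surveys \cite{acs,survey}.

Let $n>2k$, put $m=n-k$ and $N=\binom nk$, and let $S_n$ act on the $k$-subsets
of $[n]=\{1,\ldots,n\}$. The \emph{distance} between two $k$-sets is
$d(X,Y)=|X\setminus Y|$. The invariant graphs are those in which adjacency
depends only on distance, that is, the graphs of the \emph{Johnson scheme}
$J(n,k)$.

For a family $A$ of $k$-sets, let $D(A)$ be the set of distances between
distinct members of $A$. We call $(A,B)$ a \emph{perfect pair} if
\[|A|,|B|>1,\qquad D(A)\cap D(B)=\varnothing,\qquad |A|\cdot|B|=N.\]
Thus the action is non-separating precisely when a perfect pair exists. For a
perfect pair, $|gA\cap B|$ is at most $1$ and has average $1$ over $g\in S_n$.
Hence
\begin{equation}\label{e:one}
|gA\cap B|=1\quad\hbox{for all }g\in S_n.
\end{equation}

Throughout, $C\ge3$ is fixed, $2k<n\le Ck$, and $k$ is sufficiently large.
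Constants implied by $O(\cdot)$ and $\gtrsim$ may depend on $C$, and $o(1)$
refers to $k\to\infty$. When we compare an interval with a set of distances,
we mean the integers in the interval.

\section{Steiner systems and the main theorem}

Let $0<t<k$. A \emph{Steiner system} $S(t,k,n)$ is a family of $k$-sets
covering each $t$-set exactly once, and a \emph{large set} is a partition of
all the $k$-sets into such systems. A \emph{$t$-star} is the family of all
$k$-sets through a given $t$-set. A Steiner system and a $t$-star form a
perfect pair.

Aljohani, Bamberg and Cameron~\cite{abc} conjectured that, once $n$ is large in
terms of $k$, a perfect pair exists only if a Steiner system does. They proved
this for $k=4$, and made a parallel conjecture relating synchronization to
large sets. Cherkashin and Shubin~\cite{cs} deduced the separation conjecture
from the theorem of Deza, Erd\H{o}s and Frankl~\cite{def}. With Keevash's
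existence theorem~\cite{keevash}, this decides separation for fixed $k$ and
large $n$.

That argument compares orders of magnitude as $n\to\infty$, and gives nothing
when $n/k$ is bounded. In the latter range the problem is hard even when every
distance in $B$ is smaller than every distance in $A$. Then $A$ is a
\emph{diameter-perfect code} in the sense of Ahlswede, Aydinian and
Khachatrian~\cite{aak}. This special case includes Delsarte's 1973 conjecture
on perfect codes~\cite{delsarte}, proved in 2026 by Etzion, Zhang and
Zhong~\cite{ezz}. Building on their work, Wang, Li and Shi
\cite[Corollary 1.6]{wls} settled the special case completely.

\begin{theorem}\label{t:wls}
Let $(A,B)$ be a perfect pair with $\max D(B)<\min D(A)$. Then $A$ is a Steiner
system $S(t,k,n)$, where $t=k+1-\min D(A)$.
\end{theorem}

We remove the hypothesis on the distances, so that $D(A)$ and $D(B)$ may
interleave in any way.

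\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ with the following property. If $k$ is
sufficiently large in terms of $C$, and
\begin{equation}\label{e:range}
2k+k^{1-c}\le n\le Ck,
\end{equation}
then every perfect pair in $J(n,k)$ consists of a Steiner system $S(t,k,n)$ and
a $t$-star, for some $t$ with $0<t<k$.
\end{theorem}

\begin{cor}\label{c:main}
Let $k$ be sufficiently large in terms of $C$, and let $G$ be $S_n$ acting on
$k$-sets.
\begin{enumerate}
\item If \eqref{e:range} holds, then $G$ is non-separating if and only if some
$S(t,k,n)$ exists, and non-synchronizing if and only if some large set of
$S(t,k,n)$ exists.
\item $G$ is separating for all but $O(k/\log k)$ values of $n$ with
$2k<n\le Ck$.
\item $G$ is separating if $2k+k^{1-c}\le n<3k-3$ and $n-k+1$ is composite.
\end{enumerate}
\end{cor}

We use the bound $n\ge(t+1)(k-t+1)$ of Tits~\cite{tits}, valid for every
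$S(t,k,n)$, and the following consequence of the divisibility conditions.

\begin{lemma}\label{l:steiner}
Suppose that $S(t,k,n)$ exists with $t\ge2$, and put $u=k-t$. Then $u\le2C$, no
prime $p$ with $u<p\le k$ divides $(m+1)\cdots(m+u)$, and $n>(t+1)(u+1)$.
\end{lemma}

\begin{proof}
Fisher's inequality for a derived $2$-design gives $m\ge(u+1)^2$. So $t\ge k/2$,
and Tits' bound gives $u\le2C$. Counting the blocks through a $(k-x)$-set shows
that $\binom{m+u}u$ divides $\binom{m+x}x$ for $u\le x\le k$. If a prime
$p\in(u,k]$ divided some $m+i$ with $1\le i\le u$, this would fail for $x=p$.

Suppose that $n=(t+1)(u+1)$. Then $u\ge2$, since $n>2k$, and $m+u-1=u(t+1)$. So
$t+1$ divides $u!\binom{m+u}u$, and each prime $p$ dividing $t+1$ is at most
$u$. Let $x$ be the largest power of $p$ not exceeding $k$. Adding $x$ to $m$
in base $p$ produces $O(1)$ carries, so the exponent of $p$ in $\binom{m+u}u$
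is bounded. Hence $t$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The statement on separation in (1) is immediate from Theorem~\ref{t:main}. If a
non-trivial graph has equal clique and chromatic numbers, then a maximum clique
forms a perfect pair with each colour class. The $k$-sets cannot be partitioned
into $t$-stars \cite[Theorem 2.5]{abc}, so the classes form a large set.
Conversely, a large set is an optimal colouring of the graph joining sets which
share at least $t$ points, and a $t$-star is a clique of matching size.

An $S(1,k,n)$ requires $k\mid n$. If $t\ge2$, then by Lemma~\ref{l:steiner}
either all prime factors of $m+1$ are at most $2C$, or $m+1$ is a prime times
an integer at most $C$. This gives (2). In (3), Tits' bound leaves only $t=k-1$,
and then the lemma forces $m+1$ to be prime.
\end{proof}

The proof of Theorem~\ref{t:main} has two halves.
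Sections~\ref{s:codes}--\ref{s:small} show that one family in a perfect pair
has subexponential size. Section~\ref{s:end} shows that this family is then so
symmetric that either it is a partition of $[n]$ or Theorem~\ref{t:wls}
applies. We may let $c$ depend on $C$: the lower bound in \eqref{e:range} is
vacuous for $n\ge3k$, so the value for $C=3$ then serves for all $C$.

\section{Codes with disjoint distance sets}
\label{s:codes}

The Deza--Erd\H{o}s--Frankl theorem shows that a nearly extremal family has
arithmetic structure in its set of distances. We need a version of this
principle for alphabets much smaller than the length. As in the work of
Alweiss, Lovett, Wu and Zhang~\cite{alwz} and of Kupavskii and
Zakharov~\cite{kz}, we use random subsets in place of sunflowers. The tool is
the theorem of Park and Pham~\cite{pp}.

\begin{theorem}\label{t:pp}
There is a constant $K_0$ for which the following holds. Let $\mathcal I$ be a
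family of non-empty subsets of a finite set, each of size at most $s$, where
$s\ge2$. Suppose that a random subset, keeping each element independently with
probability $p$, contains a member of $\mathcal I$ with probability less than
$1/2$. Then there is a family $\mathcal T$ such that every member of
$\mathcal I$ contains a member of $\mathcal T$, and
$\sum_{T\in\mathcal T}(p/(K_0\log s))^{|T|}\le1/2$.
\end{theorem}

\begin{prop}\label{p:codes}
For every $\eps>0$ there is $\delta>0$ such that the following holds when $s$
and $\log q/\log\log s$ are sufficiently large. Let $D_1,D_2$ be disjoint
subsets of $[s]$. For $i=1,2$, let $F_i\subseteq[q]^s$ be a code whose non-zero
Hamming distances lie in $D_i$, and suppose that
$|F_1||F_2|\ge q^{(1-\delta)s}$. Then, after possibly exchanging the indices,
there is $x\in[0,s]$ with
\[[\eps s,\,x-\eps s]\subseteq D_1,\qquad[x+\eps s,\,s-\eps s]\subseteq D_2.\]
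\end{prop}

\begin{proof}
Let $\eta$ be a small multiple of $\eps$, and put $\delta=\eta^3$. There are
three steps.

\paragraph{Step 1: free sets.} Let $(F,D)$ be either $(F_i,D_i)$, and let
$w\in F$. Keep each pair $(j,y)$ with $y\ne w_j$ independently with probability
$1/2$. Call a non-empty set $U\subseteq[s]$ \emph{free at $w$} if, with
probability greater than $1/2$, some codeword agrees with $w$ outside $U$ and
uses only kept pairs in $U$. Applying this to the kept pairs and to the rejected
pairs, we see that
\begin{equation}\label{e:union}
|U\cup U'|\in D\quad\hbox{whenever $U$ and $U'$ (possibly equal) are free at $w$}.
\end{equation}

Fix $U$ and the entries outside $U$. Let $\mathcal I$ consist of the codewords
with those entries at which $U$ is not free, regarded as subsets of
$U\times[q]$. Colour $U\times[q]$ randomly with three colours, and let $p_1$ be
the probability that a given colour class contains a member of $\mathcal I$. If
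the first class contains one, then the second does so with conditional
probability at most $1/2$. Hence $2p_1-1\le p_1/2$, that is, $p_1\le2/3$. The
corresponding probability $p_2$ for a random set of density $1/6$ satisfies
$1-(1-p_2)^2\le p_1$, so $p_2<1/2$. Theorem~\ref{t:pp} now gives a family
$\mathcal T$ with $\sum_{T\in\mathcal T}\kappa^{-|T|}\le1/2$, where
$\kappa=6K_0\log s$.

A \emph{rule} chooses one element from each non-empty $U\subseteq[s]$. Given a
rule, we reveal $w$ in stages, writing $U$ for the set of unrevealed
coordinates. If $U$ is free at $w$, reveal the coordinate chosen by the rule.
Otherwise reveal the coordinates of the first set $T\subseteq w$ in the
relevant family $\mathcal T$. Call this process a \emph{run}. The free sets met
in a run have distinct sizes, all in $D$.

Imitate a run blindly: at each stage toss a coin, and either guess the chosen
coordinate or pick $T$ with probability $\kappa^{-|T|}$. A word whose run meets
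at most $t$ free sets is produced with probability at least
$(2\kappa)^{-s}q^{-t}$. So there are at most $(2\kappa)^sq^t$ such words.

We use only the following rules, indexed by triples $(\beta,P,P')$ with
$0\le\beta\le s$ and $P,P'\subseteq[s]$. If $|U|>\beta$, choose $\min U$.
Otherwise choose the least element of the first non-empty set among $U\cap P$,
$U\cap P'$ and $U$. There are $(s+1)4^s$ rules, and
$(s+1)(8\kappa)^s\le q^{\delta s}$.

It follows that $|F_i|\le q^{|D_i|+\delta s}$. Therefore
$|D_1|+|D_2|\ge(1-3\delta)s$ and $|F_i|\ge q^{|D_i|-2\delta s}$. Consequently
each $F_i$ has a word such that, under \emph{every} rule, all but $4\delta s$
elements of $D_i$ are sizes of free sets met in its run. Fix these two words.

\paragraph{Step 2: approximate intervals.} All but $O(\delta s)$ elements of
$[s]$ are sizes of free sets at one of the two words. So we may assume that the
set $E$ of odd integers $a\le\eta s$ which are sizes of free sets at the first
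word has $|E|\ge\eta s/5$. Then $\gcd E=1$. Modulo $e=\max E$, the set $E$
contains $0$, generates $\mathbb Z_e$ and has density at least $1/5$. By
Kneser's addition theorem~\cite{kneser}, its tenfold sumset is $\mathbb Z_e$.
Hence every integer $u\in[10\eta s,s]$ is a sum of $O(1/\eta)$ elements of $E$.

Let $x\ge0$ be the largest integer with $|D_1\cap(x,s]|\ge2\eta s$, or $0$ if
there is none. Then $D_2$ contains all but $O(\eta s)$ integers of $[x,s]$.

Let $a\in E$, take a free set $P$ of size $a$, and use the rule
$(s,P,\varnothing)$. Every free set met after the first $a$ is disjoint from
$P$, and this includes all those of size at most $x$. By \eqref{e:union}, all
but $4\delta s$ elements $a'$ of $D_1\cap[1,x]$ satisfy $a+a'\in D_1$.

Now fix $u\in[10\eta s,x-\eta s]$ and add its summands one at a time. We find
that $a'+u\in D_1$ for all but $O(\delta s/\eta)$ elements $a'\in E$. By
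averaging, some $a'\in E$ has $a'+u\in D_1$ for all but $O(\delta s/\eta^2)$ of
these $u$. So $D_1$ contains all but $O(\eta s)$ integers of $[0,x]$.

\paragraph{Step 3: exact intervals.} Let $[\alpha,\beta]$ be $[0,x]$ or $[x,s]$,
with the corresponding word and set $D$. There is an integer
$\sigma=O(\eta s)$ such that every run meets free sets of all but $\sigma$ of
the sizes in $[\alpha,\beta]$. We show that each integer
$v\in[\alpha+4\sigma+1,\beta-4\sigma-2]$ lies in $D$.

All rules $(\beta,P,P')$ agree until they first reach a set $U_0$ of size at
most $\beta$, and $|U_0|\ge\beta-\sigma$. Put $z=|U_0|-v$ and $L=3\sigma+1$, so
that $L<z$ and $z+L+\sigma\le|U_0|-\alpha$. List $U_0$ as $x_1,x_2,\ldots$ in
the order of revelation under the rule $(\beta,\varnothing,\varnothing)$,
breaking ties arbitrarily, and put $K_i=\{x_1,\ldots,x_i\}$. Define $K'_j$ in
the same way from the rule with
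\[P=\{x_{L+1},\ldots,x_{L+z}\},\qquad P'=\{x_1,\ldots,x_L\}.\]
In each run, at most $\sigma$ of the indices up to $|U_0|-\alpha$ are
\emph{exceptional}, meaning that the complement in $U_0$ of $K_i$ (or $K'_j$)
is not a free set met by the run. After a non-exceptional index the rule is
obeyed. So, when the second run exhausts $P$, at least $L-\sigma=2\sigma+1$
elements of $P'$ remain, and all are revealed by index $z+L+\sigma$.

For each index $j$ at which one of them is revealed, let $i(j)$ be the least $i$
with $|K_i\cap K'_j|=z$. Then $L<i(j)\le L+z$, and $i(j)$ strictly decreases as
$j$ increases. So for one such $j$ neither $j$ nor $i(j)$ is exceptional. The
corresponding free sets have union of size $|U_0|-z=v$, and \eqref{e:union}
finishes the proof.
\end{proof}

From now on, $(A,B)$ is a perfect pair, and $\delta<1$ is the constant which
Proposition~\ref{p:codes} gives for $\eps=1/40$. Write $A(X,l)$ for the set of
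members of $A$ within distance $l$ of $X$. Call an integer $l$ \emph{tight} if
\[|A(X,l)|\cdot|B(Y,l)|\ge(k/l)^{(2-\delta)l}
\quad\hbox{for some }X\in A,\ Y\in B.\]

\begin{cor}\label{c:tight}
Fix $a>0$. If $l$ is tight and $\sqrt k\le l\le k^{1-a}$, then there is
$x\in[0,2l]$ such that one of $D(A),D(B)$ contains $[l/20,\,x-l/20]$ and the
other contains $[x+l/20,\,39l/20]$.
\end{cor}

\begin{proof}
Put $s=2l$ and $q=\lfloor n/s\rfloor$. Let $i$ be the most frequent value of
$d(X,X')$ for $X'\in A(X,l)$. Choose $2i$ disjoint $q$-subsets of $[n]$ at
random. The set $X\sd X'$ is a transversal for them with probability
$q^{2i}/\binom n{2i}\ge e^{-O(l)}$. These transversals form a code in
$[q]^{2i}$ in which Hamming distance equals $d$. Pad it to length $s$ with
constant coordinates, do the same for $B$, and apply
Proposition~\ref{p:codes}.
\end{proof}

\section{The graph of a perfect pair}
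\label{s:graph}

By \eqref{e:one}, each $g\in S_n$ has a unique \emph{label}
$(X_g,Y_g)\in A\times B$ with $gX_g=Y_g$. All labels are equally frequent. For
a transposition $\tau$, the elements $g$ and $\tau g$ have the same label if
and only if $\tau$ fixes $Y_g$. Join them if their labels differ. This defines
a graph $\mathcal G$ on $S_n$, regular of degree $km$.

The two distances $d(X_g,X_h)$ and $d(Y_g,Y_h)$ along an edge $\{g,h\}$ are
unequal and differ by at most $1$. We call
$d(X_g,X_h)-d(Y_g,Y_h)=\pm1$ the \emph{sign} of the edge, and the larger
distance its \emph{length}. Exchanging $A$ and $B$, by means of
$g\mapsto g^{-1}$, preserves lengths and reverses signs.

Fix $g$ and put $Y=Y_g$. A \emph{cell} at $g$ is a pair $e=\{i,j\}$ with
$i\in Y$ and $j\notin Y$. The cells form a $k\times m$ array, with $e$ in row
$i$ and column $j$. Write $(X_e,Y_e)$ for the label of $(i\,j)g$, and $\eps_e$
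for the sign of the corresponding edge. Since $gX_e\sd Y_e=e$, distinct cells
have distinct labels. Let $y$ and $y_e$ be the $\pm1$ indicator vectors of $Y$
and $Y_e$. Then $y_e(b)=\eps_ey(b)$ for $b\in e$, and for $e\ne f$ we have
\begin{equation}\label{e:phi}
\Phi(e,f):=d(X_e,X_f)-d(Y_e,Y_f)=\frac12\sum_{b\in e\sd f}y_e(b)y_f(b)\ne0.
\end{equation}
If $e$ and $f$ share a row or a column, then $\Phi(e,f)=\pm1$, and we give the
pair $\{e,f\}$ the \emph{colour} $\eps_e\eps_f\Phi(e,f)$.

\begin{lemma}\label{l:colour}\leavevmode
\begin{enumerate}
\item If $f\setminus e=\{b\}$, then $\{e,f\}$ has colour $\eps_e$ if and only
if $b\notin Y\sd Y_e$.
\item No rectangle of cells has two sides of each colour.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the two terms of \eqref{e:phi} must be equal, so the colour is
$\eps_ey_e(b)y(b)$. Hence, if $e$ and $f$ are opposite corners of a rectangle,
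the colours of its four sides add up to $2\eps_e\eps_f\Phi(e,f)\ne0$.
\end{proof}

A \emph{row pair} is a triple $(g,e,f)$, where $e$ and $f$ are distinct cells
in one row at $g$. Its \emph{sign} is $\Phi(e,f)$, and its \emph{length} is the
larger of $d(X_e,X_f)$ and $d(Y_e,Y_f)$.

\begin{lemma}\label{l:rowpair}
Let $e=\{i,j\}$ and $f=\{i,j'\}$, and put $h=(i\,j)g$. Then whichever of
$\{i,j'\}$ and $\{j,j'\}$ is a cell at $h$ has label $(X_f,Y_f)$. The proportion
of row pairs with a given sign and length is at most three times the proportion
of edges with that sign and length.
\end{lemma}

\begin{proof}
Put $W=\{i,j,j'\}$. None of $y,y_e,y_f$ is constant on $W$. So each of the three
labels occurs on two elements of the coset $\mathrm{Sym}(W)g$, one of each
parity. Hence $h$ has a neighbour $h'\ne g$ in the coset with label $(X_f,Y_f)$.
The ordered edge $(h,h')$ and the third point of $W$ determine $(g,e,f)$. There
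are $m-1$ times as many row pairs as ordered edges, and $n\le3(m-1)$.
\end{proof}

Call a set $H$ of cells in a row \emph{homogeneous} if $\eps_e$ is constant on
$H$ and all pairs in $H$ have the same colour $\chi$. Then all these pairs have
sign $\chi$ as well.

\begin{lemma}\label{l:cross}
Let $H$ be homogeneous, and let $b,b'$ be points lying in no cell of $H$. Then
one of the four possible values of $(y_e(b),y_e(b'))$ occurs for at most one
$e\in H$.
\end{lemma}

\begin{proof}
Suppose not. Take $f=\{i,j\}\in H$ and move to the vertex $h=(i\,j)g$, where
$Y_h=Y_f$. By Lemma~\ref{l:colour}(1), the columns of the other cells of $H$
are all in $Y_f$ or all outside it, and which of these holds does not depend on
$f$. So by Lemma~\ref{l:rowpair} their labels occur at cells of $h$ through a
common point $p\in\{i,j\}$. These cells have sign $\chi$, and pairs of them have
colour $\chi$. Choose $f$ so that $b$ and $b'$ are on the same side of $Y_f$ as
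$p$. Since Lemma~\ref{l:colour} is symmetric in rows and columns, we may speak
of $p,b,b'$ as rows at $h$.

Choose four of the cells in row $p$, in columns which we call $1,2,3,4$, whose
sets $Y_e$ differ from $Y_h$ at, respectively, both of $b$ and $b'$; both;
$b$ only; and $b'$ only. Lemma~\ref{l:colour}(1) gives the colours between row
$p$ and rows $b,b'$. Lemma~\ref{l:colour}(2) then gives the following colours
within rows $b$ and $b'$.
\begin{center}
\begin{tabular}{ccccc}
columns & $12$ & $13$, $23$ & $14$, $24$ & $34$\\\hline
row $b$ & $-\chi$ & $-\chi$ & $\chi$ & $\chi$\\
row $b'$ & $-\chi$ & $\chi$ & $-\chi$ & $\chi$\\\hline
\end{tabular}
\end{center}
Apply Lemma~\ref{l:colour}(2) to these two rows. The middle entries show that
the pairs joining the rows in the four columns all have the same colour. The
first entry shows that this colour is $-\chi$, and the last that it is $\chi$.
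\end{proof}

So the sets $Y_e$ along a row have an almost one-dimensional structure. To make
this precise, put $M=\lceil k^{1/10}\rceil$. A \emph{sample} consists of $M$
distinct random cells in a random row at a random vertex $g$.

\begin{lemma}\label{l:sample}
With probability $1-O(k^{-1/2})$, a sample can be partitioned into sets $S^+$
and $S^-$ with the following properties. All pairs in $S^\chi$ have colour
$\chi$. After at most $2\sqrt M$ cells are deleted, $S^\chi$ splits into two
homogeneous sequences, and any subsequence $e_1,\ldots,e_p$ of either satisfies
\begin{equation}\label{e:path}
\sum_{s<p}d(Y_{e_s},Y_{e_{s+1}})\le n(1+pk^{-1/200}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that two rows induce the same colouring on some set of columns. Divide
these columns according to the colour of the pair joining the two rows. By
Lemma~\ref{l:colour}(2), the part of colour $\chi$ is a clique of colour $\chi$
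in both rows; that is, the colouring is a split graph. So on any five columns
at most $2^{10}$ rows are non-split. A graph is split if all its induced
subgraphs on at most five vertices are~\cite{fh}. Hence the sample is split
with probability $1-O(M^5/k)$. Dividing $S^+$ and $S^-$ according to $\eps_e$
gives four homogeneous sets $H$.

Choose a list $T$ of $t=\lfloor k^{1/40}\rfloor$ independent random points. Let
$d_T(e,f)$ be $n/(2t)$ times the number of entries of $T$ in $Y_e\sd Y_f$. By
Hoeffding's inequality we may fix $T$, avoiding all the sampled cells, such that
$|d_T(e,f)-d(Y_e,Y_f)|\le nk^{-1/200}$ for all sampled $e,f$.

By Lemma~\ref{l:cross}, the sets $Y_e$ for $e\in H$ shatter no three points of
$T$. So by the Sauer--Shelah lemma they have at most $t^2\le\sqrt M$ traces on
$T$. Delete the cells whose trace occurs only once, and let $e_0$ be a
remaining cell, if there is one. By Lemma~\ref{l:cross} again, the sets
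$\{e:y_e(b)\ne y_{e_0}(b)\}$ of remaining cells, for $b\in T$, are pairwise
nested or disjoint. Order the cells so that each of these sets is an interval.
The sequence has total $d_T$-length at most $n$, and \eqref{e:path} follows.
\end{proof}

\section{One family is small}
\label{s:small}

Let $\mu_\chi(y)$ be the proportion of edges of $\mathcal G$ having sign $\chi$
and length at most $y$, and put $\mu=\mu_++\mu_-$. Let $\eta_\chi$ be the
proportion of row pairs of colour $\chi$.

\begin{lemma}\label{l:short}
For $k^{-1/400}\le\lambda\le1$ we have
$\mu_\chi(\lambda k)+k^{-1/20}\gtrsim\lambda\eta_\chi^2$.
\end{lemma}

\begin{proof}
In Lemma~\ref{l:sample}, every pair of colour $\chi$ meets $S^\chi$. So the
expected number of cells in the two sequences of colour $\chi$ is at least
$\eta_\chi M/2-O(\sqrt M)$. Cut these sequences into pieces, starting a new
piece whenever $Y_e$ is further than $\lambda k/3$ from the first set of the
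current piece. By \eqref{e:path} there are $O(1/\lambda)$ pieces. Two cells in
a piece form a row pair of sign $\chi$ and length at most $\lambda k$. Now use
the Cauchy--Schwarz inequality and Lemma~\ref{l:rowpair}.
\end{proof}

A gap in one of the distance sets gives a bound in the other direction.

\begin{lemma}\label{l:gap}
Suppose that $D(B)$ is disjoint from $(x,x+y]$. Join members of $B$ at distance
at most $y$. Then any two members of a component are at distance at most $x$,
and $\mu_-(y)\le4x/k$. The same holds for $A$ and $\mu_+$.
\end{lemma}

\begin{proof}
Along a path, the distance from the starting point cannot cross the gap. Choose
a member $Z$ of each component. If $\{g,h\}$ is an edge of sign $-1$, with
$h=(i\,j)g$, then $i\in Y_g\sd Y_h$. If its length is at most $y$, then $Y_g$
and $Y_h$ have the same $Z$, and $i$ lies in $Y_g\sd Z$ or in $Y_h\sd Z$. At
each vertex $g$ at most $2xm$ cells meet $Y_g\sd Z$. So there are at most
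$2xm\,n!$ such edges, out of $km\,n!/2$.
\end{proof}

Gaps will come from tight integers, which we find with the next lemma.

\begin{lemma}\label{l:count}
Let $g\in S_n$ be uniformly random, and let $h=\sigma g$, where $\sigma$ is a
product of $r$ independent random transpositions. Suppose that
$\max\{d(X_g,X_h),d(Y_g,Y_h)\}=l\ge1$ with probability $p$. Then
$|A(X,l)|\cdot|B(Y,l)|\ge p(k/l)^{2l}$ for some $X\in A$, $Y\in B$.
\end{lemma}

\begin{proof}
Condition on $gX=Y$, and fix $X'$ and $Y'$. The distribution of $hX'$ is
invariant under the stabilizer of $Y$. So if $d(Y,Y')=l$, then $hX'=Y'$ with
probability at most $\binom kl^{-1}\binom ml^{-1}\le(k/l)^{-2l}$. By symmetry
the same holds if $d(X,X')=l$. Sum over $X'$ and $Y'$.
\end{proof}

Call an integer $l$ \emph{popular} if the proportion of edges of length $l$ is
at least $k^{-2}$.

\begin{lemma}\label{l:popular}
There is $L=L(C)$ such that, for each fixed $a>0$ and large $k$, the interval
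$[k^{1-1/400},k^{1-a}]$ does not contain $L$ popular integers, each at least
twice the one before.
\end{lemma}

\begin{proof}
Let $l$ be popular and in this interval. It is tight, by Lemma~\ref{l:count}
with $r=1$. Both $D(A)$ and $D(B)$ meet $\{l-1,l\}$, so in
Corollary~\ref{c:tight} we have $|x-l|\le l/20+1$. Thus one distance set
contains $[0.05l,0.8l]$ and the other contains $[1.2l,1.9l]$.

Lemma~\ref{l:gap} now applies to both families, and gives $\mu(l/10)=O(l/k)$.
Moreover, no row pair has length in $(0.1l,0.8l]$. Hence ``equal or of length
at most $l/10$'' is an equivalence relation on each row, and
$d(Y_e,Y_f)\ge0.7l$ for cells in different classes. Call its classes
\emph{$l$-classes}. By Lemma~\ref{l:rowpair}, the expected number of equivalent
ordered pairs in a sample is $O(M^2l/k)$.

Suppose that there are $L$ popular integers as in the statement. By Markov's
inequality, some sample satisfies Lemma~\ref{l:sample} and has $O(M^2l/k)$
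equivalent pairs for at least $L/2$ of these integers $l$. One of its sequences
has at least $M/5$ cells, and so meets $\gtrsim k/l$ different $l$-classes for
each such $l$. For each $l$ choose of the order of $k/l$ of its cells, in
distinct $l$-classes. Together the chosen cells form a subsequence with
$O(k^{1/400})$ terms, for which the sum in \eqref{e:path} is at most $2n$.

For each $l$, the number $N_l$ of summands which are at least $0.7l$ satisfies
$N_l\gtrsim k/l$. A summand $d$ is counted only for values of $l$ adding up to
less than $3d$. Therefore $Lk\lesssim\sum_llN_l\le6n$, which bounds $L$.
\end{proof}

\begin{theorem}\label{t:small}
There is $c=c(C)>0$ such that, if \eqref{e:range} holds, then
\[\log\min\{|A|,|B|\}=O(k^{1-3c}\log k).\]
\end{theorem}

\begin{proof}
Put $K=\lceil8/\delta\rceil$ and $a_s=(2K)^{-s}/400$, and let $c=a_L/3$. By
Lemma~\ref{l:popular}, for one of the numbers $\lambda=k^{-a_s}$ with
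$1\le s\le L$ there is no popular integer in $[\lambda^Kk,\lambda k]$. Put
$y=\lambda^Kk$. Then $\mu(\lambda k)-\mu(y)\le1/k$, so by Lemma~\ref{l:short}
\begin{equation}\label{e:mass}
\mu_\chi(y)+k^{-1/20}\gtrsim\lambda\eta_\chi^2.
\end{equation}
In particular, $\mu_0:=\mu(y)\gtrsim\lambda$. Call an edge \emph{short} if its
length is at most $y$.

\paragraph{Step 1: a tight integer.} In the graph of short edges, repeatedly
delete vertices of degree less than $\mu_0km/4$. At least half of the edges
survive, so at least $\mu_0n!/2$ vertices do.

Put $l=\lceil10y\rceil$. Start at a surviving vertex $g$ and walk in the
surviving graph. At the current vertex $h$, use only cells avoiding
$Y_g\sd Y_h$ and all the cells used before. Stop as soon as $d(X_g,X_h)$ or
$d(Y_g,Y_h)$ is at least $l$. The cells used are disjoint and each has exactly
one point in $Y_g$. So after $r$ steps
\[r=d(hX_g,Y_g)\le d(X_g,X_h)+d(Y_g,Y_h),\]
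and we stop within $2l$ steps. Each step excludes at most $6lm$ cells, leaving
at least $\mu_0km/8$ choices.

So the random transposition walk follows such a path with probability at least
$(b\lambda)^{2l+1}$, for a constant $b>0$. Choose the most likely stopping time
$r$ and final distance $l'\in[l,l+y]$. Since $k/l'\gtrsim\lambda^{-K}$ and
$K\delta\ge8$, Lemma~\ref{l:count} shows that $l'$ is tight.

\paragraph{Step 2: almost all edges are short.} One of the intervals in
Corollary~\ref{c:tight} has length at least $0.9l'$. So, after possibly
exchanging $A$ and $B$, the set $D(B)$ is disjoint from $(x,x+y]$ for some
$x=O(y)$. Lemma~\ref{l:gap} gives $\mu_-(y)=O(\lambda^K)$, and then
\eqref{e:mass} gives $\eta_-\le\lambda^3$.

For a cell $e$ at $g$, let $N_e$ be the number of pairs of colour $-1$ which
contain $e$ and lie in its row. Then $N_e\le\lambda^2m$ for all but a proportion
$\lambda$ of the choices of $(g,e)$. By Lemma~\ref{l:colour}(1),
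\[d(Y_g,Y_e)=\begin{cases}N_e&\hbox{if }\eps_e=1,\\
m-N_e&\hbox{if }\eps_e=-1.\end{cases}\]
By \eqref{e:range} we have $m-\lambda^2m>k$, so the second case cannot occur
when $N_e\le\lambda^2m$. In the first case the length is then at most
$\lambda k$. Hence all but a proportion $2\lambda$ of the edges are short.

\paragraph{Conclusion of the proof.} Each component of $B$ in Lemma~\ref{l:gap}
has at most $n^{O(y)}$ members. Consider the walk on $S_n$ which exchanges two
independent random points at each step. Let $P$ be its transition matrix, with
the entries which change the component of $Y_g$ replaced by $0$. This matrix is
symmetric, and its average row sum is at least $1-2\lambda$. Put
$r=\lceil n\log n\rceil$. By the spectral theorem and convexity, the average row
sum of $P^{2r}$ is at least $(1-2\lambda)^{2r}$.

On the other hand, by the $\ell^2$ estimate of Diaconis and
Shahshahani~\cite{ds}, every transition probability of the walk over $2r$ steps
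is at most $2/n!$. Hence $(1-2\lambda)^{2r}\le2n^{O(y)}/|B|$, and so
$\log|B|=O(\lambda k\log k)$.
\end{proof}

\section{The structure of the small family}
\label{s:end}

In this section we assume \eqref{e:range}, let $B$ be the smaller family, and
put $\Delta=\lceil k^{1-2c}\rceil$. Thus
\[\log|B|=o(\Delta),\qquad\Delta=o(n-2k).\]

\subsection{Background}

We identify families with their characteristic functions, and recall some
facts from~\cite{delsarte}. The adjacency operator $\Theta$ of the distance-$1$
graph has distinct eigenvalues $\theta_j=km-j(n+1-j)$ for $0\le j\le k$. Let
$E_j$ be the projection onto the eigenspace $V_j$. This space is spanned by the
products
\begin{equation}\label{e:prod}
Y\longmapsto\prod_{s=1}^j\bigl([a_s\in Y]-[b_s\in Y]\bigr)
\end{equation}
with $2j$ distinct points $a_s,b_s$, and $V_0+\cdots+V_j$ is the space of
polynomials of degree at most $j$ in the indicators $[a\in Y]$. By Schur's
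orthogonality relations, for random $g\in S_n$,
\begin{equation}\label{e:schur}
\mathbb E\langle gf,f'\rangle^2=\sum_j\frac{\|E_jf\|^2\|E_jf'\|^2}{\dim V_j},
\end{equation}
and the term $j=0$ is $(\mathbb E\langle gf,f'\rangle)^2$. With \eqref{e:one},
this gives Delsarte's condition: for each $j\ge1$, either $E_jA=0$ or $E_jB=0$.

We also have
\begin{equation}\label{e:omega}
\|E_jf\|^2=\frac{\dim V_j}N\sum_{Y,Y'}f(Y)f(Y')\,\omega_j(d(Y,Y')).
\end{equation}
Here $\omega_j(d(Y,Y'))$ is the average of \eqref{e:prod} over distinct points
$a_s\in Y'$ and $b_s\notin Y'$.

For points $a\ne b$, define $\partial_{ab}f(Y)=f(Y\cup\{a\})-f(Y\cup\{b\})$, a
function on $J(n-2,k-1)$. This operator maps $V_j$ into $V_{j-1}$ and kills
$V_0$. Its use in bounding supports is due to Vorob'ev, Mogilnykh and
Valyuzhenich~\cite{vmv}.

Finally, we need the following form of the theorem of Frankl and
R\"odl~\cite{fr}.

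\begin{theorem}\label{t:fr}
For every $\eta>0$ there is $\theta>0$ such that the following holds for large
$n$. If $d$, $k-d$ and $n-k-d$ are all at least $\eta n$, then every family of
at least $e^{-\theta n}\binom nk$ $k$-subsets of $[n]$ has two members at
distance $d$.
\end{theorem}

\subsection{Clusters}

Put $\eps=1/(100(C+2)^2)$. The family $A$ has density $1/|B|=e^{-o(\Delta)}$, so
$D(A)\supseteq[k/2,(1-\eps)k]$ by Theorem~\ref{t:fr}. For $\Delta\le d\le k/2$,
averaging shows that $A$ has at least the same density in some copy of
$J(4d,2d)$ obtained by fixing the other points. So these $d$ lie in $D(A)$ too.

It follows that $B$ is a disjoint union of \emph{clusters} $B_1,\ldots,B_\nu$.
Sets in one cluster are at distance less than $\Delta$, and sets in different
clusters share at most $\eps k$ points. By inclusion--exclusion,
$\nu\le n/k+1/100$. Put $j_0=2\nu(2\Delta+1)$.

\begin{lemma}\label{l:low}
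If $1\le j\le j_0$ and $E_jB=0$, then $j=1$ and $\nu\ge3$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_j$. The eigenvalue equation reads
\[(k-d)(m-d)\bigl(\omega(d)-\omega(d+1)\bigr)
=j(n+1-j)\,\omega(d)+d^2\bigl(\omega(d-1)-\omega(d)\bigr),\]
with $\omega(0)=1$. Since $j$ and $\Delta$ are $o(k)$, induction gives
$(1-3j/k)\omega(d)\le\omega(d+1)\le\omega(d)$ for $d\le\Delta$. So
$\omega(d)\ge e^{-4j\Delta/k}$ in this range.

Now let $d=k-w$ with $w\le\eps k$. A single random factor of \eqref{e:prod} is
non-zero with probability
\[\frac wk\Bigl(1-\frac dm\Bigr)+\Bigl(1-\frac wk\Bigr)\frac dm
=\frac km+\frac{w(m-2d-k)}{km}.\]
This is at most $p$, where $p=k/m$ if $m\le2k$ and $p=k/m+\eps$ otherwise.
Conditioning on the earlier factors changes it by $O(\Delta/k)$. So
$|\omega(d)|\le(p+O(\Delta/k))^j$, and the sum in \eqref{e:omega} for $f=B$ is
at least
\[\Bigl(e^{-4j\Delta/k}-(\nu-1)\bigl(p+O(\Delta/k)\bigr)^j\Bigr)\sum_s|B_s|^2.\]
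If $\nu\le2$, this is positive because $\Delta/k=o(1-p)$. If $\nu\ge3$, then
$m/k\ge1.99$ and $(\nu-1)p^2<0.6$, so it is positive for $j\ge2$.
\end{proof}

Let $Z=\{j>j_0:E_jB=0\}$. By Lemma~\ref{l:low} and Delsarte's condition,
\begin{equation}\label{e:spec}
E_jA=0\quad\hbox{unless }j\in\{0,1\}\cup Z.
\end{equation}

\begin{lemma}\label{l:isolate}
If $j\in Z$, then $E_jB_s=0$ for every $s$.
\end{lemma}

\begin{proof}
Put $v_s=E_jB_s$, so that $\sum v_s=0$, and suppose that $v_1\ne0$. Choose
$Y_s\in B_s$. Among any $2\Delta+1$ disjoint transpositions $\tau$ fixing $Y_s$,
each member of $B_s$ is fixed by at least one. So $\prod(1-\tau)$ kills $B_s$,
and hence kills $v_s$.

We build a product $\pi$ of factors $1-\tau$ with disjoint $\tau$, keeping
$\pi v_1\ne0$. For $s=2,\ldots,\nu$ in turn, try to add $2\Delta+1$
transpositions fixing $Y_s$. We cannot succeed every time, since $\pi$ would
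then kill $v_2,\ldots,v_\nu$ but not $v_1$. So for some $s$ no further
transposition fixing $Y_s$ can be added. Now add transpositions fixing $Y_1$
for as long as possible; there are at most $2\Delta$ of these.

At most $j_0$ points have been used. The vector $\pi v_1$ is fixed by every
transposition of unused points which fixes $Y_1$ or fixes $Y_s$. Since
$\Delta=o(n-2k)$, there are unused points in each of $Y_1\setminus Y_s$,
$Y_s\setminus Y_1$ and $[n]\setminus(Y_1\cup Y_s)$. So these transpositions
generate the symmetric group on the unused points. Thus $\pi v_1$ depends only
on the used points, and has degree at most $j_0$. But it is a non-zero element
of $V_j$, a contradiction.
\end{proof}

\subsection{Symmetry}

For $W\subseteq[n]$, the \emph{shell} of type $(\alpha,\beta)$ about $W$
consists of the $k$-sets $Y$ with $|W\setminus Y|=\alpha$ and
$|Y\setminus W|=\beta$. Since $\beta-\alpha=k-|W|$, the shells about $W$ are
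linearly ordered, and the \emph{innermost} has $\min\{\alpha,\beta\}=0$.

\begin{prop}\label{p:shell}
Each cluster is a union of shells about some set $W$. If the outermost of these
has type $(\alpha,\beta)$, then $\alpha+\beta\le\Delta$ and $|Z|\le\beta$.
\end{prop}

\begin{proof}
We treat $B_1$. The idea is that a cluster with too little symmetry would yield
a function whose support is too small to meet $gA$ as often as it must.

\paragraph{Step 1: reduction.} Start with $f=B_1$. The relation ``$a=b$ or
$\partial_{ab}f=0$'' is an equivalence relation on points. Suppose that it has
three classes, and take a point from each. A set separates at most two of the
three pairs of these points. So one of the three non-zero functions
$\partial_{ab}f$ has support of size at most $\frac23|\supp f|$. Replace $f$ by
it and repeat.

After $r\le3\log|B|<j_0$ steps we reach a non-zero function $f$ on $J(n',k')$,
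where $n'=n-2r$ and $k'=k-r$, which is constant on each shell about some set
$W$. It satisfies
\begin{equation}\label{e:gain}
|\supp f|\le(2/3)^r|B_1|,
\end{equation}
and $E_{j-r}f=0$ for $j\in Z$ by Lemma~\ref{l:isolate}.

All distances in $\supp f$ are at most $\Delta$. A shell of type
$(\alpha,\beta)$ has diameter
$\min\{\alpha,|W|-\alpha\}+\min\{\beta,n'-|W|-\beta\}$. So, after possibly
replacing $W$ by its complement, every shell in $\supp f$ has
$\alpha+\beta\le\Delta$. Let $(\alpha,\beta)$ be the type of the outermost one,
and put $R=\min\{\alpha,\beta\}$ and $b=\beta-R$.

Let $u$ be the innermost shell about $W$. The function $\Theta^iu$ is constant
on shells, is supported on the first $i+1$ of them, and is non-zero on the last
of these. Hence $f=P(\Theta)u$ for a polynomial $P$ of degree $R$. For
$j\le k'-b$, the function $u$ has positive inner product with a product
\eqref{e:prod} in which $a_s\in W$ and $b_s\notin W$, so $E_ju\ne0$. Therefore
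$J=Z\cap[1,k-b]$ has at most $R$ elements. In particular $|Z|\le R+b=\beta$.

\paragraph{Step 2: lifting.} Return to $J(n,k)$. Let $\tilde u$ be the innermost
shell about a set of size $|W|+r$, and put
\[\tilde f=\prod_{j\in J}(\Theta-\theta_j)\,\tilde u.\]
Since $\tilde u$ has degree at most $k-b$, we have $E_j\tilde f=0$ for all
$j\in Z$, while $E_0\tilde f\ne0$. The support of $\tilde f$ lies in the shells
up to type $(\alpha,\beta)$. Each of these is $o(1)$ times the size of the
next, so
\begin{equation}\label{e:lift}
|\supp\tilde f|\le(1+o(1))\binom{|W|+r}\alpha\binom{n'-|W|+r}\beta
\le(1+o(1))^{r+1}|\supp f|.
\end{equation}

\paragraph{Step 3: comparison.} Put
\[\xi=\frac{\|E_1A\|^2}{\|E_0A\|^2},\qquad
\rho(v)=\frac{\|E_1v\|^2}{(n-1)\|E_0v\|^2}.\]
If $E_0v\ne0$ and $E_jv=0$ for all $j\in Z$, then \eqref{e:schur} and
\eqref{e:spec} give
\begin{equation}\label{e:second}
\mathbb E\langle gA,v\rangle^2=(1+\xi\rho(v))\,(\mathbb E\langle gA,v\rangle)^2.
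\end{equation}
For a family $v$, the number $\rho(v)$ is the average of
$\omega_1(d)=1-dn/(km)$ over pairs of members. So $\rho(B_1)=1-o(1)$, and
$\rho(\tilde f)\le\rho(\tilde u)\le1$.

The random variable $\langle gA,B_1\rangle$ takes the values $0$ and $1$, with
mean $|B_1|/|B|$. So \eqref{e:second} gives $1+\xi\le(1+o(1))|B|/|B_1|$. Next
take $v=\tilde f$. By the Cauchy--Schwarz inequality,
\[\frac1{1+\xi}\le\Pr\bigl(\langle gA,\tilde f\rangle\ne0\bigr)
\le\mathbb E\,|gA\cap\supp\tilde f|=\frac{|\supp\tilde f|}{|B|}.\]
Hence $|B_1|\le(1+o(1))|\supp\tilde f|$. Together with \eqref{e:gain} and
\eqref{e:lift}, this forces $r=0$. So $f=B_1$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $B_1$ be a smallest cluster, with $W$, $\alpha$ and $\beta$ as in
Proposition~\ref{p:shell}.

\begin{description}
\item[Case $\nu=1$:] All distances in $B$ are at most $\alpha+\beta$, and the
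outermost shell realizes each of $1,\ldots,\alpha+\beta$. So
$\max D(B)<\min D(A)$. By Theorem~\ref{t:wls}, $A$ is a Steiner system
$S(t,k,n)$, and $B$ is a $t$-intersecting family of size $\binom{n-t}{k-t}$. We
have $n>(t+1)(k-t+1)$, by Lemma~\ref{l:steiner} if $t\ge2$ and because $n>2k$
if $t=1$. In this range Wilson's theorem~\cite{wilson} says that such a family
is a $t$-star.

\item[Case $\nu\ge2$:] Now $|gA\cap B_1|$ is not constant, so $\xi>0$ by
\eqref{e:second}. Thus $E_1B=0$, and $\nu\ge3$ by Lemma~\ref{l:low}.

Write $|gA\cap B_1|=\varphi(g^{-1}W)$. Then $\varphi$ is a non-constant
zero-one function on the sets of size $|W|$, with mean at most $1/3$. By
\eqref{e:spec} and Lemma~\ref{l:isolate}, it is unchanged if $A$ is replaced by
$E_0A+E_1A$, so it has degree $1$. Say $\varphi(W')=\sum_{a\in W'}z_a$. Any two
of the $z_a$ differ by $0$ or $\pm1$, and two different values cannot both be
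repeated. So $\varphi(W')$ is $[p\in W']$ or $[p\notin W']$ for some point $p$.
The second has mean greater than $1/2$, so the first holds.

Thus $p$ lies in every set $W'$ whose shell of type $(\alpha,\beta)$ contains a
member of $A$. This forces $\beta=0$, and forces $p$ to lie in every member of
$A$. Then $Z=\varnothing$ by Proposition~\ref{p:shell}, so $A$ has degree $1$ by
\eqref{e:spec}. The argument just used for $\varphi$ shows that $A$ is the
$1$-star at $p$. By \eqref{e:one}, each point lies in exactly one member of $B$,
so $B$ is an $S(1,k,n)$.\qed
\end{description}

\section{Conclusion}

Theorem~\ref{t:wls}, whose proof in the preprint~\cite{wls} includes finite
computations, was used only in the first case above. Without it, our argument
shows that in the range \eqref{e:range} one member of every perfect pair is a
diameter-perfect code.

Theorem~\ref{t:main} does not cover all pairs $(n,k)$. We have not estimated $c$
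or the required size of $k$, and we have not treated the values of $n$ between
$Ck$ and the threshold of~\cite{cs}.

The window $2k<n<2k+k^{1-c}$ is also left open. There a $k$-set can be close to
the complement of another, which affects Step~2 of Theorem~\ref{t:small} and
Lemmas~\ref{l:low} and~\ref{l:isolate}. Other perfect pairs do occur near
$n=2k$, at least for small $k$: all five examples in \cite[Section 3]{abc} have
$n=2k+1$ or $n=2k+2$, and each involves a family which is neither a star nor an
$S(t,k,n)$. It is natural to ask whether, for large $k$, the conclusion of
Theorem~\ref{t:main} holds for every $n\ge2k+3$.

\end{document}
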